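\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Lie}{\pounds}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Central Charges from Wrapped M5-branes\\ to All Orders in Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
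We determine the holographic central charges of M5-branes wrapped on one or two Riemann surfaces to all orders in the derivative expansion, directly in eleven dimensions. The main step is a proof of the recent conjecture that a higher-derivative supergravity Lagrangian has an equivariant completion controlled by its Chern--Simons terms. The completion also extends to first order in flavor deformations. As a result, the on-shell action of a supersymmetric $AdS_3$, $AdS_5$ or $AdS_7$ solution is fixed by the Chern--Simons terms, and is stationary with respect to the choice of R-symmetry. For $AdS_5$ and $AdS_7$ the effective Newton constant is fixed as well. We use neither an off-shell formulation nor a dual field theory. For wrapped M5-branes we obtain the exact field theory formulae for $a$, $c$, $c_L$ and $c_R$ with the rank $N-1$ replaced by $N$. No gauge-invariant local term in eleven dimensions can supply the remaining shift.
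\end{abstract}

\section{Introduction}

The central charges of even-dimensional superconformal field theories can often be computed exactly. Supersymmetry relates them to the 't Hooft anomalies of the R-symmetry \cite{AFGJ,CDI}, and the R-symmetry is singled out by $a$-maximization \cite{IW} or $c$-extremization \cite{BB1}. In a gravity dual the same quantities look much less protected. They are computed from the on-shell Lagrangian and from the graviton kinetic term, and infinitely many higher-derivative couplings could contribute to both.

Wrapped M5-branes are a good place to study this contrast. The theories obtained from one Riemann surface \cite{MN,BBBW} or two \cite{BB1,BB2} have central charges which grow as $N^3$ and generically contain infinitely many powers of $1/N$. Baggio, Halmagyi, Mayerson, Robbins and Wecht \cite{BHMRW} reproduced the terms of order $N$ using four-derivative supergravity in five dimensions. Gravity duals of the extremization principles were given in \cite{Tachikawa,KOC} at two derivatives, and in \cite{HOT} for $a$-maximization at four derivatives. The four-derivative theory has since been developed much further, for example in \cite{BHR,CRT}. Very recently, order $N$ terms were tested at five values of the twist by evaluating an eight-derivative action in eleven dimensions \cite{eight}. Each of these computations needs the explicit Lagrangian, and none goes beyond the first correction.

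A second line of work uses only topological data. Anomaly inflow gives the 't Hooft anomalies from the Chern--Simons terms \cite{HMM,BBMN}, but one then needs the field theory relations to turn them into central charges. Equivariant localization \cite{BGS} computes the gravitational observables themselves. It has been extended to higher-derivative chiral invariants of four-dimensional conformal supergravity \cite{BGGS}, and by dimensional reduction to five-dimensional black holes \cite{GGPS}. In odd dimensions, Benetti Genolini, Gaar, Gauntlett, Park and Sparks \cite{odd} showed that localization follows from the identity:
\be\label{conj}
(d-i_\xi)\,\Phi=-\bP .
\ee
Here $\xi$ is the supersymmetric Killing vector, $\Phi$ is a polyform whose top component is the gauge-invariant part of the Lagrangian, and $\bP$ is the equivariant anomaly form. They verified (\ref{conj}) for the two-derivative theories in five and eleven dimensions, and conjectured that it survives higher-derivative corrections. A closely related conjecture was made in \cite{CT}. The eleven-dimensional anomaly form was applied to $c$-extremization in \cite{MG}, without a higher-derivative localization theorem.

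In this paper we prove (\ref{conj}) for any number of derivatives, assuming only that the theory is local, covariant and supersymmetric in the sense of section \ref{sec:setup}. The Lagrangian need not be known and the algebra need only close on shell. The idea is to leave the supersymmetry parameter arbitrary until the end. Every obstruction to building $\Phi$ is then a closed form that depends locally on an arbitrary function, and such a form is exact by a lemma of Wald \cite{Wald}. This is a version of BRST descent \cite{Brandt}, based on the equivariant form of the supergravity algebra described in \cite{IR,FIR}. It is close in spirit to \cite{GKRT}, where equivariantly closed forms are obtained from closed superforms, and to the study of Komar forms in \cite{MO}.

The identity (\ref{conj}) is not enough for our purposes, since it determines neither the R-symmetry nor the central charge $c$. We show that it continues to hold to first order when $\xi$ is deformed by a flavor symmetry. This gives the extremization conditions to all orders in derivatives. Applied to a linearized Sasaki--Einstein metric, it also gives $c$. All of the results are expressed through one function, defined in (\ref{Fdef}). Equivariant integrals of this type were related conjecturally to field theory observables in \cite{BBK,YZ}. The results are those that AdS/CFT predicts; what is new is that we derive them in the bulk. As usual in localization, we assume that the supersymmetric solution exists.

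Section \ref{sec:ft} collects the field theory formulae. In section \ref{sec:sugra} we construct the equivariant completion, and in section \ref{sec:ads} we use it to compute the central charges of general AdS solutions. Section \ref{sec:m5} treats wrapped M5-branes, and section \ref{sec:concl} lists some open questions. Three technical steps are carried out in the appendices.

\section{Field Theory}\label{sec:ft}

We begin with the known results that the gravity computation should reproduce. The anomaly polynomial of the $(2,0)$ theory is \cite{HMM,Intriligator}:
\be\label{I8}
I_8=\frac{r}{48}\Big[p_2(\cN)-p_2+\frac14\big(p_1-p_1(\cN)\big)^2\Big]+\frac{r\s}{24}\,p_2(\cN),
\ee
where $\cN$ is the normal bundle and $p_1,p_2$ refer to the tangent bundle. The parameter $r$ is the rank, and $\s=h(h+1)$ with $h$ the Coxeter number. For $A_{N-1}$ we have $r=N-1$ and $r\s=N^3-N$. If $\cN=L_1\oplus L_2\oplus\mathbb{R}$ has Chern roots $x\pm w$, then:
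\be\label{I8xw}
I_8=\frac{r}{24}\Big[(1+\s)(x^4+w^4)-2\s x^2w^2-\frac{p_1}{2}(x^2+w^2)\Big]+\frac{r}{192}(p_1^2-4p_2).
\ee

Let $\Sigma$ have genus $\mathfrak g$ and curvature $\kappa\in\{1,0,-1\}$. We set $\eta=2|\mathfrak g-1|$, or $\eta=1$ for the torus. A supersymmetric twist gives $L_{1,2}$ the degrees $-\eta(\kappa\mp z)/2$.\footnote{For the torus, the four-dimensional formulae quoted in section 2.1 of \cite{BHMRW} follow from ours by $z\to2z$.} Integration over $\Sigma$ then acts on (\ref{I8xw}) as:
\be\label{Dop}
\cD=-\frac\eta2\,(\kappa\,\p_x-z\,\p_w).
\ee
A trial R-symmetry with first Chern class $x$ is selected by putting $w=\tau x$.

\subsection{Four Dimensions}

The anomaly polynomial $I_6=\frac16k_3x^3-\frac1{24}k_1xp_1$, with $k_3=\Tr R^3$ and $k_1=\Tr R$, determines \cite{AFGJ}:
\be\label{ac}
a=\frac{3}{32}(3k_3-k_1),\qquad c=\frac1{32}(9k_3-5k_1).
\ee
From $I_6=\cD I_8$ we find:
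\be
k_3=-\frac{r\eta}{2}\big[(1+\s)(\kappa-z\tau^3)-\s\tau(\kappa\tau-z)\big],\qquad k_1=-\frac{r\eta}{2}(\kappa-z\tau).
\ee
The trial function $a(\tau)$ is stationary when $9(1+\s)z\tau^2+6\kappa\s\tau-(1+3\s)z=0$, and its local maximum is at:
\be\label{tau4}
\tau=-\frac{\kappa\s+\zeta}{3(1+\s)z},\qquad \zeta=\sqrt{\kappa^2\s^2+(1+\s)(1+3\s)z^2}.
\ee
This gives the central charges of \cite{BBBW}:
\be\label{ac4}
\begin{split}
a&=r\eta\,\frac{\zeta^3+\kappa^3\s^3-\kappa(1+\s)(9+21\s+9\s^2)z^2}{96(1+\s)^2z^2},\\
c-a&=r\eta\,\frac{\zeta+\kappa(3+4\s)}{96(1+\s)}.
\end{split}
\ee

\subsection{Two Dimensions}

Here $I_4=\frac12k\,x^2-\frac1{24}(c_R-c_L)p_1$, and $(0,2)$ supersymmetry gives $c_R=3k$. For $\Sigma_1\times\Sigma_2$ we have $I_4=\cD_1\cD_2I_8$. With the abbreviations:
\be
m=\kappa_1z_2+\kappa_2z_1,\qquad \mu=\s\kappa_1\kappa_2-3(1+\s)z_1z_2,
\ee
the trial central charge is:
\be
c_R(\tau)=\frac{r\eta_1\eta_2}{4}\big[3(1+\s)\kappa_1\kappa_2-\s z_1z_2+2\s m\tau-\mu\tau^2\big].
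\ee
Its extremum is at $\tau=\s m/\mu$, which gives the result of \cite{BB1,BB2}:
\be\label{c2}
\begin{split}
c_R&=\frac{r\eta_1\eta_2}{4}\Big[3(1+\s)\kappa_1\kappa_2-\s z_1z_2+\frac{\s^2m^2}{\mu}\Big],\\
c_R-c_L&=\frac{r\eta_1\eta_2}{4}(\kappa_1\kappa_2+z_1z_2).
\end{split}
\ee

\section{Higher-Derivative SUGRA \& Equivariant Forms}\label{sec:sugra}

In this section we specify the class of theories and prove (\ref{conj}) together with its first-order extension. Nothing here depends on the dimension or on the presence of an AdS factor.

\subsection{Fields, Actions \& Variations}\label{sec:setup}

The fields $\phi$ of our $D$-dimensional theory are a vielbein, a Yang--Mills connection, gravitini, and any number of scalars, spinors and forms that transform tensorially. This includes auxiliary fields, massive forms and composite connections. We also allow a three-form potential $C$ with field strength $G=dC$. Superconformal theories are understood to be gauge fixed.

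We call an expression \emph{covariant} if it is built, covariantly under diffeomorphisms and bosonic gauge transformations, from the tensorial fields, the curvatures and finitely many of their derivatives. Formal power series in a small parameter with covariant coefficients are allowed, and in that case all statements hold order by order. We make three assumptions.
\begin{itemize}
\item The action is the integral of a covariant $D$-form $\cL$ plus a Chern--Simons form $\cL_{CS}$, with:
\be
d\cL_{CS}=P\equiv-2\pi I_{D+1}.
\ee
Here $I_{D+1}$ is a polynomial in $G$ and in the characteristic forms of the spin and Yang--Mills connections.
\item The action is invariant under covariant local supersymmetry transformations $\delta_\e$. At lowest order, $\delta_\e\psi_\mu$ is $\nabla_\mu\e$ plus terms algebraic in $\e$.
\item On shell, the commutator of two such transformations is a sum of diffeomorphisms, bosonic gauge transformations and supersymmetry transformations, with covariant parameters.
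\end{itemize}
These are algebraic identities, so they also hold for complex fields. We let all fields be complex and take values in a Grassmann algebra. The symbol $\approx$ denotes equality on all local solutions of the field equations.

We combine an infinitesimal diffeomorphism $v$ with Lorentz and Yang--Mills transformations into a single invariant vector field $Z$ on the principal bundle. It acts by the Lie derivative $\Lie_Z$. We take $\e$ to be a commuting spinor, so that $Q\phi\equiv\delta_\e\phi$ defines an odd derivation, which anticommutes with $d$. We define $Q\e$ so as to cancel the supersymmetry transformation in the commutator. The third assumption then reads:
\be\label{closure}
Q^2\phi\approx\Lie_K\phi\quad(\phi\neq C),\qquad Q^2C\approx i_\xi G-dK_2 .
\ee
The generator $K$, its vector part $\xi$ and the two-form $K_2$ are quadratic in $\e$. In appendix \ref{app:jacobi} we derive the Jacobi identities that follow from (\ref{closure}):
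\be\label{jacobi}
Q^2\e\approx\Lie_K\e,\qquad QK\approx0,\qquad (d+Q-i_\xi)(G+QC+K_2+K_1+K_0)\approx0 .
\ee
Here $K_1$ and $K_0$ are a covariant one-form and zero-form, cubic and quartic in $\e$.

\subsection{The Equivariant Complex}

We next introduce a larger set of variables, which does not refer to supersymmetry. Every field $\phi$, and also $\e$, is given a partner $\chi$ of the opposite statistics, which we think of as its variation. We add an arbitrary generator $Z$ with vector part $v$, and define an odd derivation anticommuting with $d$ by:
\be\label{Delta}
\Delta\phi=\chi_\phi,\qquad \Delta\chi_\phi=\Lie_Z\phi,\qquad \Delta Z=0,
\ee
and likewise for $\e$. For the three-form we add arbitrary $j$-forms $Z_j$ with $j=2,1,0$. The action of $\Delta$ on this sector is defined by requiring that:
\be\label{bG}
\bG=G+\chi_C+Z_2+Z_1+Z_0
\ee
is annihilated by the operator:
\be
\bD=d+\Delta-i_v .
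\ee
Then $\Delta^2=\Lie_Z$ on every variable, and so $\bD^2=\Delta^2-\Lie_v=0$ on gauge-invariant covariant forms.

For a connection $A$, viewed as a one-form on the principal bundle, we define:
\be
\bF=(d+\Delta-i_Z)A+A\wedge A=F+\Delta A-i_ZA .
\ee
This applies to the spin connection as well. Since $(d+\Delta-i_Z)^2A=0$, the polyform $\bF$ obeys a Bianchi identity, and its invariant polynomials are $\bD$-closed. Replacing all curvatures in $P$ by $\bF$ and $\bG$ therefore gives a polyform $\bP$ with:
\be
\bD\bP=0 .
\ee
We write $\bP_p$ for its $p$-form part.

We assign the following weights to the variables:
\be
\begin{array}{c|ccccc}
&\phi&\chi_\phi,\ \e&\chi_\e,\ Z,\ Z_2&Z_1&Z_0\\\hline
\text{weight}&0&1&2&3&4
\end{array}
\ee
The total degree is the weight plus the form degree. It is raised by one under $\bD$, and $\bP$ has total degree $D+1$. From now on $\approx$ also imposes the linearized field equations on $\chi_\phi$. This is compatible with $\Delta$, because the field equations $E$ satisfy $\Delta^2E=\Lie_ZE\approx0$.

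Supersymmetry picks out a locus in this space of variables, on which the following differences vanish:
\be\label{primed}
\phi'=\chi_\phi-Q\phi,\qquad \e'=\chi_\e-Q\e,\qquad Z'=Z-K,\qquad Z_j'=Z_j-K_j .
\ee
We use $\phi$, $\e$ and the primed quantities as independent variables. Since $Q\phi$ solves the linearized equations, so does $\phi'$. The variables:
\be\label{free}
\e,\quad \e',\quad Z',\quad Z_j'
\ee
are not constrained at all. We write $\simeq$ for on-shell equality up to terms of second or higher order in the primed variables.

The important point is that $\bD$ respects $\simeq$. On any expression in $\phi$ and $\e$, the operators $\Delta$ and $Q$ agree up to primed terms. Hence $\Delta\phi'=\Lie_K\phi-Q^2\phi$ up to primed terms, and this vanishes on shell by (\ref{closure}). The same holds for $\Delta\e'$, $\Delta Z'$ and $\Delta Z_j'$ by the three identities (\ref{jacobi}). Thus $\Delta$ never lowers the order in the primed variables on shell, and neither do $d$ and $i_v$.

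\subsection{Completing the Lagrangian}

We will now show that there is a covariant polyform of total degree $D$ such that:
\be\label{main}
\Phi=\cL+\theta+\Phi_{D-2}+\dots+\Phi_0,\qquad \bD\Phi+\bP\simeq0 .
\ee
The tool is Wald's lemma \cite{Wald}, whose proof we recall in appendix \ref{app:wald}. Let $\Omega$ be a covariant $p$-form with $p<D$, which is polynomial in some unconstrained fields and their derivatives, and has no term independent of them. If $d\Omega\approx0$, then $\Omega\approx d\Xi$ for a covariant form $\Xi$. For $p=0$ the conclusion is $\Omega\approx0$.

The variation of the full Lagrangian is $\Delta\cL+\bP_D$ up to a total derivative, because $\Delta P=-d\bP_D$. Integrating by parts covariantly gives a $(D-1)$-form $\theta$, linear in $\chi_\phi$, with:
\be
\Delta\cL+\bP_D+d\theta\approx0 .
\ee
If we start from $\Phi=\cL+\theta$, the remainder $\Omega=\bD\Phi+\bP$ therefore has no $D$-form part on shell. It has total degree $D+1$ and obeys $\bD\Omega=0$.

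We proceed by descending induction. Suppose that, up to $\simeq$, the highest component of $\Omega$ is a $p$-form $\Omega_p$ with $p\le D-1$. We discard the terms of $\Omega_p$ that are of second or higher order in the primed variables. Neither $\Delta$ nor $i_v$ raises the form degree, so the $(p+1)$-form part of $\bD\Omega=0$ gives:
\be
d\Omega_p\approx0 .
\ee
The weight of $\Omega_p$ is $D+1-p\ge2$. A term that contains none of the variables (\ref{free}) could get this weight only from two or more factors of $\phi'$, and such terms have been discarded. Every term of $\Omega_p$ thus contains an unconstrained variable. The lemma gives $\Omega_p\approx-d\Phi_{p-1}$, and adding $\Phi_{p-1}$ to $\Phi$ removes the $p$-form part of $\Omega$. When we reach $p=0$, the lemma gives $\Omega_0\approx0$. This proves (\ref{main}).

All components of $\Phi$ are covariant, so they are globally defined on any solution.

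\subsection{Supersymmetric Solutions}

Consider now a bosonic solution with a Killing spinor $\e$. Then $Q\phi=0$ for every field, while $Q\e$ and $K_1$ vanish because they are odd in the fermions. Writing $d_v=d-i_v$, equations (\ref{closure}) and (\ref{jacobi}) become:
\be
\Lie_K\phi=0,\qquad\Lie_K\e=0,\qquad d_\xi(G+K_2+K_0)=0 .
\ee
Let $X$ be any generator that preserves both the solution and $\e$. Working to first order in a parameter $s$, we set $\chi=0$, $Z_1=0$ and:
\be\label{deform}
Z=K+sX,\qquad \bG=G+K_2+K_0+O(s),\qquad d_v\bG=0 .
\ee
The $O(s)$ term is any two-form plus zero-form that solves the last equation. At this point $\Delta$ annihilates every variable, so $\bD$ reduces to $d_v$. The polyform $\bP$ becomes the usual equivariant anomaly form for $Z$. All primed variables are $O(s)$, and (\ref{main}) gives:
\be\label{key}
\boxed{\;d_v\Phi=-\bP+O(s^2),\qquad \Phi_D=\cL\;}
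\ee
At $s=0$ this is the identity (\ref{conj}) conjectured in \cite{odd}.

\section{Central Charges of AdS Solutions}\label{sec:ads}

\subsection{Setup \& Results}\label{sec:results}

We consider solutions of the form:
\be
ds^2=e^{2\Lambda}ds^2(AdS_{2n-1})+ds^2(M),\qquad G=G_M+d(f\,\vol),\qquad n=2,3,4 .
\ee
The AdS factor has unit radius and volume form $\vol$, and all fields are invariant under its isometries. The space $M$ is closed and may be a point. The functions $\Lambda$ and $f$, the form $G_M$ and the Yang--Mills connection live on $M$, and $f$ is present only for $n=2$.

We call the solution supersymmetric if it has Killing spinors generating $\mathfrak{osp}(2|2)$, $\mathfrak{su}(2,2|1)$ or $\mathfrak{osp}(8^*|2)$, respectively. Let $R$ be the R-symmetry generator under which the supercharges have charge $\pm1$. We assume that $R$ belongs to a torus of symmetries of $M$ and its gauge bundle, whose other generators are flavor symmetries.

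We use the standard holographic definitions of the central charges. Integrating the Lagrangian over $M$, with the Chern--Simons terms written in an AdS-invariant way, defines a number $\cL_0$:
\be\label{L0}
\int_M\Big(\cL+f\,\vol\wedge\frac{\p P}{\p G}\Big)=\cL_0\,\vol .
\ee
For any higher-derivative theory, the type A anomaly is the coefficient of the logarithmic divergence of the on-shell action \cite{ISTY,KL1}. Explicitly:
\be\label{Adef}
\cA\equiv-\frac{\Vol(S^{2n-1})}{2\pi}\,\cL_0=\frac{c_L+c_R}{12},\quad 2a,\quad\frac{7a}{24}\qquad\text{for }n=2,3,4 .
\ee
For $n\ge3$, the kinetic term and the conserved charges of the massless graviton are those of Einstein gravity with an effective Newton constant $G_{\rm eff}$ \cite{DT}. The same constant normalizes the stress tensor two-point function \cite{SS}, so that:
\be\label{Cdef}
\cC\equiv\frac{\Vol(S^{2n-3})}{8\pi G_{\rm eff}}=2c,\quad\frac c6\qquad\text{for }n=3,4 .
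\ee
In six dimensions we have normalized $a=c=1$ for a free $(2,0)$ tensor multiplet. Two-derivative theories have $\cA=\cC$. Finally, for $n=2$ the difference $c_R-c_L$ is the coefficient of the gravitational Chern--Simons term \cite{KL2}, that is, of $-p_1/24$ in $\int_MI_{D+1}$.

Our results are stated in terms of the function:
\be\label{Fdef}
\cF(\lambda)=\frac{1}{1-\lambda^2}\int_M I_{D+1} .
\ee
The integral is equivariant with respect to the generator $\pi nR$, so the R-symmetry has Chern class $x=n/2$. The tangent bundle is replaced by $\mathbb{C}^n\oplus TM$, where $\mathbb{C}^n$ has Chern roots:
\be\label{roots}
(b_1,\dots,b_n)=(1+\lambda,1-\lambda,1,\dots,1).
\ee
The flux is replaced by an equivariant completion $\hat G_M$ of $G_M$, which the Killing spinor determines through (\ref{normal}) below. We will show the following.
\begin{itemize}
\item[(i)] The type A anomaly is $\cA=\cF(0)$.
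\item[(ii)] $\cF(0)$ is stationary when $R$ is mixed with flavor symmetries and $\hat G_M$ is varied among equivariant completions of $G_M$.
\item[(iii)] For $n\ge3$, the stress tensor coefficient is $\cC=\frac12\cF''(0)$.
\end{itemize}

\subsection{Localization on the Sphere}

We embed AdS as $|Z_n|^2-\sum_{j<n}|Z_j|^2=1$. Continuing the spacelike coordinates to imaginary values turns it into the sphere $\sum_j|z_j|^2=1$, with minus the round metric. The fields are AdS-invariant and the Killing spinors span a finite-dimensional representation, so they continue to a complex supersymmetric solution on $S^{2n-1}\times M$.

Write $z_j=\sqrt{y_j}\,e^{i\varphi_j}$. In the coordinates $(y_j,\varphi_j)$ the continuation changes only the ranges of the $y_j$, so $\vol$ continues to the volume form of the sphere up to a sign. We orient the AdS factor so that this sign is positive, which fixes the orientation of $M$.

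Let $J_j=\p/\p\varphi_j$. Each of the three superalgebras contains a conjugate pair of supercharges $\e_\pm$, with charge $\pm1$ under $R$ and $\mp\frac12$ under every $J_j$. Both are nilpotent, and their anticommutator is the combination that appears in the BPS bound. For a suitably normalized $\e=\e_++\e_-$ we thus have:
\be\label{Kads}
K=2\pi\Big(J_1+\dots+J_n+\frac n2R\Big).
\ee

The supersymmetric completion of the flux can be written as:
\be\label{normal}
G+K_2+K_0=\hat G_M+d_\xi\beta,\qquad \hat G_M=G_M+\nu_2+\nu_0,\qquad\beta=f\,\vol+\beta_1,
\ee
where $\nu_2$ and $\nu_0$ live on $M$. To see this, subtract $d_\xi(f\,\vol)$ and call the result $G_M+\mu_2+\mu_0$. Since $d\mu_2=i_\xi G_M$ is a form on $M$, the form $\mu_2$ differs from its restriction to one copy of $M$ by a closed form. The sphere has no cohomology in degrees one and two, so $\mu_2=\nu_2+d\beta_1$. We make $\nu_2$ and $\beta_1$ invariant by averaging over the subtorus that fixes $\e$. Then $\nu_0=\mu_0+i_\xi\beta_1$ obeys $d\nu_0=i_\xi\nu_2$, so it is a function on $M$.

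We now apply (\ref{key}) with $Z=2\pi\sum_jb_jJ_j+\pi nR$ and $\bG=\hat G_M+d_v\beta$, where $b_j$, $R$ and $\hat G_M$ may differ from their supersymmetric values at order $s$. Consider the spaces:
\be
Y=S^{2k-1}\times M=\p W,\qquad W=B^{2k}\times M,
\ee
where $k=n$, or $k=n-1$ and the sphere is the locus $z_n=0$. After adding a trivial line, the spacetime tangent bundle over $Y$ is $\mathbb{C}^n\oplus TM$, which extends over $W$. Let $\varrho$ be a radial function that is zero near the center and one near $Y$. We use it to interpolate between the product connection and the spin connection, and we extend the flux as $\hat G_M+d_v(\varrho\beta)$. This extends $\bP$ to a $d_v$-closed form on $W$, which is pulled back from $M$ near the center.

The rest is the standard localization argument \cite{BVAB,odd}. Away from the center we define:
\be
\alpha=\frac{\sum_{j\le k}y_j\,d\varphi_j}{2\pi\sum_{j\le k}b_jy_j},\qquad \Theta=-\sum_{l\ge0}\alpha\wedge(d\alpha)^l,\qquad d_v\Theta=1 .
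\ee
Then $\bP=d_v(\Theta\,\bP)$. Using Stokes' theorem and $\int_{S^{2k-1}}\alpha\wedge(d\alpha)^{k-1}=1/(b_1\cdots b_k)$, we obtain:
\be
\int_W\bP=\int_Y\Theta\,\bP+\frac1{b_1\cdots b_k}\int_M\bP .
\ee
On $Y$, equation (\ref{key}) gives $\Theta\,\bP=d_v(\Theta\,\Phi)-\Phi+O(s^2)$. We conclude that:
\be\label{loc}
\int_Y\Phi+\int_W\bP=-\frac{2\pi}{b_1\cdots b_k}\int_MI_{D+1}+O(s^2).
\ee

\subsection{The Type A Anomaly \& Extremization}

Take $k=n$ and $b_j=1$. The left-hand side of (\ref{loc}) involves only the top components, and equals $\int_Y\cL+\int_WP$. The connections on $W$ are $O(2n)$-invariant, so their characteristic forms have no legs along the sphere. The only contribution to $\int_WP$ is then linear in $d(\varrho f\,\vol)$, and it reproduces the second term of (\ref{L0}). Hence:
\be
\cL_0\,\Vol(S^{2n-1})=-2\pi\cF(0)+O(s^2).
\ee
At $s=0$ this is statement (i). The left-hand side does not depend on $s$, so the first variation of $\cF(0)$ vanishes. This is statement (ii).

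\subsection{The Stress Tensor Coefficient}

To measure $G_{\rm eff}$ we need a supersymmetric graviton that carries a conserved charge. In appendix \ref{app:se} we construct one near the locus $z_n=0$, to first order in an amplitude $t$. It has three properties.
\begin{itemize}
\item It solves the full field equations and Killing spinor equations, and its Killing spinor is invariant under $X=2\pi(J_1-J_2)$.
\item It changes the generator (\ref{Kads}) to $K+tX$.
\item Its conserved charge for $X$, measured on $S^{2n-3}$, is $\pm4\pi t\,\cC$, with a sign that does not depend on the theory.
\end{itemize}
We apply (\ref{loc}) to this solution, with $k=n-1$ and with a further deformation by $sX$. The argument for (\ref{normal}) still applies, since $2n-3\ge3$. The roots are (\ref{roots}) with $\lambda=s+t$, so the right-hand side is $-2\pi\cF(s+t)$. The completion $\hat G_M$ may depend on $t$. However, $\cF$ is even in $\lambda$ at fixed $\hat G_M$, so this does not affect the coefficient of $st$, which is $-2\pi\cF''(0)$.

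On the left-hand side, $Y$ has dimension $D-2$, and the relevant components $\Phi_{D-2}$ and $\bP_{D-1}$ have weight two. The two-form $Z_2=\nu_2+d\beta_1$ does not depend on $s$. The coefficient of $s$ is therefore:
\be
\mathcal J=\int_Yq_X+\int_W\bP_{D-1}\big|_X ,
\ee
where $q_Z$ is the part of $\Phi_{D-2}$ linear in $Z$, which contains no $\e$, and $|_X$ denotes the part linear in $X$.

We claim that the variation of $\mathcal J$ is the conserved charge of the perturbation. Set $\e=\chi_\e=0$ in the $\bD$-closed polyform $\bD\Phi+\bP$. By (\ref{main}), its $(D-1)$-form part is quadratic in $\chi$ on shell; this is the symplectic current $\omega$. Its $(D-2)$-form part contains the term:
\be
\mathbf k_Z(\chi)=\big[\Delta\Phi_{D-2}-i_v\theta+\bP_{D-2}\big]_{\text{bilinear in $Z$ and $\chi$}} .
\ee
Closure under $\bD$ gives $d\mathbf k_Z\approx-\Delta\omega$, and $\Delta\omega$ is the symplectic pairing of $\Lie_Z\phi$ with $\chi$. This is the equation that defines the surface charge form, up to an exact term and an overall sign \cite{charges}. Now take $Z=X$, and let $\chi$ be $\p_t\phi$ times an odd constant. The vector $X$ is tangent to $Y$ and $W$, so $i_v\theta$ vanishes on $Y$ and $\Delta\bP_{D-1}=-d\bP_{D-2}$ on $W$. Stokes' theorem then gives $\p_t\mathcal J=\pm\int_Y\mathbf k_X(\p_t\phi)$, as claimed.

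Comparing the two sides gives $\cF''(0)=\pm2\,\cC$ with a universal sign. In a two-derivative theory $I_{D+1}$ contains no Pontryagin classes of the tangent bundle, so $\cF=\cA/(1-\lambda^2)$ and $\cF''(0)=2\cA=2\,\cC$. The sign is therefore positive, which proves (iii).

\subsection{Anomaly Multiplet Relations}

We can now write $\int_MI_{D+1}$ in the notation of section \ref{sec:ft}. For $n=3$ we have $x=\frac32$ and $p_1=3+2\lambda^2$, so that:
\be
\cF(\lambda)=\frac3{16}(3k_3-k_1)+\frac1{16}(9k_3-5k_1)\lambda^2+O(\lambda^4).
\ee
Statements (i) and (iii) are thus the two relations (\ref{ac}), and (ii) is the stationarity condition of $a$-maximization. For $n=2$ we have $x=1$ and $p_1=2$, so $\cF(0)=\frac12k-\frac1{12}(c_R-c_L)$. Statement (i) becomes $c_R=3k$, and (ii) is $c$-extremization.

As a check against an explicit higher-derivative solution, take $AdS_3\times S^2$ in ungauged five-dimensional supergravity, where $I_6=\frac16c_{IJK}F^IF^JF^K+\frac1{48}c_{2I}F^Ip_1$. The R-symmetry rotates $S^2$ with weight $2$, so at the poles $F^I=\pm p^I$ and $p_1=6$. The fixed point formula gives $c_L+c_R=2c_{IJK}p^Ip^Jp^K+\frac32c_{2I}p^I$, in agreement with \cite{CDKL}.

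\section{M5-branes wrapped on Riemann surfaces}\label{sec:m5}

We now apply these results to M-theory. We allow an arbitrary local supersymmetric completion of the eleven-dimensional action, and consider corrected supersymmetric solutions which reduce to those of \cite{BBBW,BB2} at leading order. They have the same fluxes and the same $U(1)^2$ symmetry, which contains $R$.

\subsection{The Chern--Simons terms}

With $G$ measured in units of the flux quantum, the Chern--Simons terms are given by \cite{DLM,HMM}:
\be
I_{12}=\frac16G^3+G\wedge X_8,\qquad X_8=\frac1{192}(p_1^2-4p_2).
\ee
The space $M$ is the $S^4$ bundle of $\cN=L_1\oplus L_2\oplus\mathbb{R}$ over a base $B$, which is $\Sigma$ or $\Sigma_1\times\Sigma_2$. The generator $\frac n2R$ acts on $L_{1,2}$ with weights $x\pm w$, where $x=n/2$ and $w=\tau x$. Overall signs due to orientations are discrete, and are fixed by positivity of the leading central charge.

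Let $e$ be half of the equivariant Euler class of the vertical tangent bundle. It obeys $\int_{S^4}e=1$ and $e^2=\frac14p_2(\cN)$, as in the Bott--Cattaneo formula \cite{BC}. In equivariant cohomology any completion of the flux takes the form:
\be
\hat G_M=Ne+\gamma,
\ee
with $\gamma$ pulled back from $B$. The flux of the wrapped brane solutions is odd under reflection of the trivial summand of $\cN$, so $\gamma$ has no four-form part. Its two-form and zero-form parts are not known in advance. Since the vertical tangent bundle is stably isomorphic to $\cN$, integration over the fiber gives:
\be\label{fiber}
\int_{S^4}I_{12}=\frac{N^3}{24}p_2(\cN)+NX_8(\mathbb{C}^n\oplus TB\oplus\cN)+\frac N2\gamma^2 .
\ee
The last term depends on neither $\tau$ nor $\lambda$. By (ii) its integral is stationary under rescalings of $\gamma$, so it vanishes. Expanding $X_8$, we find that the other two terms are exactly (\ref{I8}) with:
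\be\label{r11}
r=N,\qquad \s=N^2-1 .
\ee
Note that $r\s=N^3-N$ has its $A_{N-1}$ value. The only difference from the field theory polynomial is the anomaly of one free tensor multiplet.

The same computation applies to $AdS_7\times S^4$, where $B$ is a point, $x=2$ and $w=0$. We have $p_1=4+2\lambda^2$ and $p_2=6+2\lambda^2+O(\lambda^4)$, so (\ref{I8xw}) gives:
\be
\cF=\frac{r(16\s+7)}{24}+\frac{r(4\s+1)}{6}\lambda^2+O(\lambda^4),
\ee
and hence $a=\frac17(16N^3-9N)$ and $c=4N^3-3N$. These are the values associated with the two-derivative and $R^4$ terms in \cite{Tseytlin,BMT}. We see that no further local term can change them.

\subsection{Four-dimensional central charges}

For $B=\Sigma$ we have $\int_MI_{12}=\cD I_8$. Statements (i) and (iii) express $a$ and $c$ by (\ref{ac}), and (ii) gives the quadratic equation for $\tau$. The two-derivative solution lies at the root (\ref{tau4}) \cite{BBBW}. This root is simple at large $N$, so the corrected solution stays on it. The central charges are therefore given by (\ref{ac4}) with the values (\ref{r11}):
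\be\label{final4}
\begin{split}
a_{grav}&=\eta\,\frac{\zeta^3+\kappa^3(N^2-1)^3-3\kappa z^2N^2(3N^4+N^2-1)}{96z^2N^3},\\
c_{grav}-a_{grav}&=\eta\,\frac{\zeta+\kappa(4N^2-1)}{96N},
\end{split}
\ee
where $\zeta^2=\kappa^2(N^2-1)^2+z^2N^2(3N^2-2)$. With $\zeta_0=\sqrt{\kappa^2+3z^2}$, the expansion begins:
\begin{align}
\frac{a_{grav}}{\eta}&=\frac{\zeta_0^3+\kappa^3-9\kappa z^2}{96z^2}N^3-\frac{(\kappa+\zeta_0)(\kappa^2+z^2)}{32z^2}N+\frac{(\kappa\zeta_0+\kappa^2+z^2)^2}{64z^2\zeta_0}\frac1N+\dots,\nonumber\\
\frac{c_{grav}-a_{grav}}{\eta}&=\frac{4\kappa+\zeta_0}{96}N-\frac{\kappa\zeta_0+\kappa^2+z^2}{96\,\zeta_0}\frac1N+\dots.
\end{align}
The terms of order $N^3$ and $N$ are those found in \cite{BHMRW}. The terms of order $1/N$ lie beyond that computation, and they agree with the $A_{N-1}$ theory. Indeed, at fixed $r\s=N^3-N$, the central charges (\ref{ac4}) are $r\s$ times a power series in $r/(r\s)$. Replacing $r=N$ by $N-1$ thus affects only the order $N^0$ and the orders from $N^{-2}$ onwards.

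\subsection{Two-dimensional central charges}

For $B=\Sigma_1\times\Sigma_2$ we have $\int_MI_{12}=\cD_1\cD_2I_8$. Statement (ii) sets $\tau=\s m/\mu$, and (i) then gives (\ref{c2}) with the values (\ref{r11}):
\be\label{final2}
\begin{split}
c_R&=\frac{N\eta_1\eta_2}{4}\bigg[3N^2\kappa_1\kappa_2-(N^2-1)z_1z_2+\frac{(N^2-1)^2(\kappa_1z_2+\kappa_2z_1)^2}{(N^2-1)\kappa_1\kappa_2-3N^2z_1z_2}\bigg],\\
c_R-c_L&=\frac{N\eta_1\eta_2}{4}(\kappa_1\kappa_2+z_1z_2).
\end{split}
\ee
By the same argument, the terms of order $N^3$, $N$ and $1/N$ agree with the field theory.

Finally, one can start in seven or five dimensions, as in \cite{BHMRW}, and regard the Chern--Simons levels as given. Suppose that a local supersymmetric effective action has Chern--Simons terms $I_8$ or $\cD I_8$ for the unbroken gauge group, with the field theory values of $r$ and $\s$. Section \ref{sec:ads} then gives (\ref{ac4}) and (\ref{c2}) exactly, for every ADE type and whatever the other couplings are. In this version the shift from $N$ to $N-1$ is an input, and we have not derived it.

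\section{Conclusions}\label{sec:concl}

We have shown that the Lagrangian of a local supergravity theory has an equivariant completion on supersymmetric solutions, for any number of derivatives, and that the completion survives flavor deformations at first order. For AdS solutions this yields the anomaly multiplet relations and the extremization conditions from the bulk field equations. For wrapped M5-branes it replaces the first subleading corrections by the closed formulae (\ref{final4}) and (\ref{final2}), with no consistent truncation and no knowledge of the action beyond its Chern--Simons terms.

Our results concern local terms only. They show that the remaining shift of the rank cannot come from any gauge-invariant local coupling in eleven dimensions. It should instead arise from loops of supergravity fields, as was found for the type A anomaly of $AdS_7\times S^4$ in \cite{BMT}. It would be interesting to derive it for the wrapped solutions. We have also assumed that the corrected supersymmetric solutions exist, and we have proved stationarity of the trial $a$-function but not that its stationary point is always a maximum.

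The identity (\ref{key}) is local and applies equally to black holes. For asymptotically AdS solutions one would still have to control the boundary terms, which are the subject of a separate conjecture in \cite{odd}. An extension to self-dual forms and to modified Bianchi identities would bring the type II and heterotic theories within reach.

\appendix

\section{Wald's Lemma}\label{app:wald}

Let $\Omega$ be a covariant $p$-form with $p<D$, polynomial in the unconstrained fields $\Psi$ and their derivatives, with $d\Omega\approx0$. Each homogeneous part is closed separately. A part of degree $l>0$ equals $1/l$ times its linearization in $\Psi$, evaluated on $\delta\Psi=\Psi$, and the linearization is closed for arbitrary $\delta\Psi$. It is therefore enough to treat the linear case:
\be
\Omega=\sum_{j=0}^{J}A^{a_1\dots a_j}\nabla_{(a_1}\cdots\nabla_{a_j)}\Psi .
\ee
For a covector $k$, let $A(k)=A^{a_1\dots a_J}k_{a_1}\cdots k_{a_J}$. The symmetrized derivatives of $\Psi$ at a point are arbitrary, so the highest-order term of $d\Omega\approx0$ gives $k\wedge A(k)\approx0$. Acting with $H=i_{e_a}\,\p/\p k_a$, we find:
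\be
(D-p+J)\,A(k)\approx k\wedge HA(k).
\ee
The coefficient on the left is positive. Let $\Xi_J$ be the covariant $(p-1)$-form of order $J-1$ with symbol $HA/(D-p+J)$. On shell, $\Omega-d\Xi_J$ has order at most $J-1$, and we can repeat the step. At order zero the same identity gives $A\approx0$. Hence $\Omega\approx d\sum_j\Xi_j$. For $p=0$ all $\Xi_j$ vanish and $\Omega\approx0$.

\section{Jacobi Identities}\label{app:jacobi}

Here we derive (\ref{jacobi}) from (\ref{closure}). Covariant expressions depend on $C$ only through $G$, so in this paragraph we count $G$ among the fields $\phi$ in place of $C$. The even derivation $\Upsilon=Q^2-\Lie_K$ annihilates all fields on shell. By covariance, $[Q,\Upsilon]=-\Lie_{QK}$. Applying this to $\phi$, and using that $Q$ preserves the field equations, we get:
\be
\delta_{\Upsilon\e}\,\phi\approx\Lie_{QK}\,\phi .
\ee
Thus the parameters $\Upsilon\e$ and $QK$ define a transformation which leaves any given solution invariant, for every choice of $\e$.

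These parameters are local in $\e$. We may choose $\e$ with arbitrary derivatives at a point and with support in a small ball, and the parameters then vanish outside the ball. Suppose that they are not zero, and consider their lowest term in the Grassmann generators and in the expansion parameter. It obeys the Killing equations for the vielbein and the connection, and the lowest-order Killing spinor equation. Solutions of these equations that vanish on an open set vanish everywhere, which is a contradiction. Hence $\Upsilon\e\approx0$ and $QK\approx0$.

It follows that $d_Q=d+Q-i_\xi$ is nilpotent on shell on gauge-invariant covariant forms. By (\ref{closure}), the $d_Q$-closed polyform $d_Q(G+QC+K_2)$ has only a two-form and a one-form part on shell, and both contain $\e$. The two-form part is $d$-closed, so Wald's lemma lets us cancel it by adding $K_1$. In the same way we cancel the one-form part by adding $K_0$. The remaining zero-form is closed, and vanishes by the lemma. This gives the last identity in (\ref{jacobi}).

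\section{A Supersymmetric Graviton}\label{app:se}

\subsection{The metric}

Let $n\ge3$, $u=y_1+\dots+y_{n-1}$ and $h=y_1-y_2$. On the region $u>0$ of $\mathbb{C}^n$, consider the K\"ahler potential:
\be
\mathcal K=u+y_n+t\,h\,g,\qquad g=-\log u+\sum_{j=1}^n\frac1j\binom nj\Big(\frac{y_n}{u}\Big)^j .
\ee
To first order in $t$, the metric is Ricci-flat if $hg$ is harmonic. This is the condition:
\be
\big(u\,\p_u^2+(n+1)\p_u+y_n\p_{y_n}^2+\p_{y_n}\big)g=0 .
\ee
The coefficient of $y_n^ju^{-j-1}$ on the left is $(j-n)\binom nj+(j+1)\binom n{j+1}$, which vanishes. With $b=(1+t,1-t,1,\dots,1)$ we also have:
\be
\sum_jb_j\,y_j\,\p_{y_j}\mathcal K=\mathcal K+O(t^2).
\ee
The metric is therefore a Calabi--Yau cone to first order. Its link $\mathcal K=1$ is a Sasaki--Einstein deformation of the round sphere, smooth near $z_n=0$, with Reeb vector $\sum_jb_jJ_j$. Its two Killing spinors are invariant under $J_1-J_2$, because this vector preserves $dz_1\wedge\dots\wedge dz_n$.

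\subsection{Embedding in the full theory}

A Killing spinor of the sphere is determined by its value at a point. The $D$-dimensional spinors $\e_\pm$ are therefore obtained from two Killing spinors of the sphere by algebraic $Spin(2n-1)$-covariant maps, which depend on the point of $M$. We replace the round metric by the deformed one in all fields, and apply the same maps to the deformed Killing spinors.

In an adapted frame the deformed spinors have the same components as the round ones, and their derivatives are given by the same Killing spinor equation. Any covariant expression thus takes its round value, up to terms linear in the Weyl tensor $\mathcal W$ of the link and its derivatives. On an Einstein space these fall, at linear order, into representations of $SO(2n-1)$ with highest weights $(j+2,2,0,\dots)$, $j\ge0$. Tensoring with a spinor changes each entry of a highest weight by $\pm\frac12$. We can now compare second entries.
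\begin{itemize}
\item The bosonic field equations consist of scalars, forms and symmetric two-tensors. Their second entry is at most $1$, while that of $\nabla^j\mathcal W$ is $2$.
\item The fermion variations consist of spinors and vector-spinors. Their second entry is $\frac12$, while that of $\nabla^j\mathcal W\otimes\e$ is at least $\frac32$.
\item The diffeomorphism and Yang--Mills parts of $K$ consist of vectors and scalars. Their second entry is $0$, while that of $\nabla^j\mathcal W\otimes\e\otimes\e$ is at least $1$.
\end{itemize}
The Weyl tensor drops out in all three cases. The deformed configuration is thus a supersymmetric solution to first order in $t$. The only change in (\ref{Kads}) is the change of Reeb vector, which gives $K\to K+tX$. The Lorentz part of $K$ is then fixed by invariance of the vielbein.

\subsection{The charge}

The vector $X$ is tangent to the sphere $z_n=0$, so its charge in Einstein gravity is the Komar integral $\pm\frac1{16\pi G_{\rm eff}}\int *\,dX^\flat$. The metric along the torus is $\langle J_i,J_j\rangle=(y_i\p_{y_i})(y_j\p_{y_j})\mathcal K$. On the link near $y_n=0$ this gives:
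\be
\langle J_1-J_2,J_n\rangle=n\,t\,y_n\,(y_1+y_2-h^2)+O(y_n^2).
\ee
Since $dy_n\wedge d\varphi_n$ is twice the area form of the normal plane, the normal component of $dX^\flat$ is $4\pi nt\,(y_1+y_2-h^2)$. The averages of $y_1+y_2$ and $h^2$ over $S^{2n-3}$ are $\frac{2}{n-1}$ and $\frac{2}{n(n-1)}$, so this component averages to $8\pi t$. The charge is therefore:
\be
\pm\frac{8\pi t\,\Vol(S^{2n-3})}{16\pi G_{\rm eff}}=\pm4\pi t\,\cC .
\ee
This value was computed without using localization. Its agreement with $-2\pi t\,\cF''(0)$ in two-derivative theories is an independent check of (\ref{loc}).

\end{document}
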